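\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\cHFL}{\mathcal{H\!F\!L}}
\newcommand{\hHFL}{\widehat{\mathit{HFL}}}
\newcommand{\Split}{\mathrm{split}}
\newcommand{\Hom}{\mathrm{Hom}}
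\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\grw}{\mathrm{gr}_{\mathbf{w}}}
\newcommand{\eps}{\varepsilon}

\title[Splitting maps for arbitrary and algebraic links]{Splitting maps in link Floer homology for arbitrary links and plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Gorsky and Liu indexed the splitting maps of a positively linked L-space link by the integer points of a zonotope, and identified the link Floer homology of $T(n,n)$ with a determinantal ideal. We prove the first statement whenever the components are L-space knots or the knotted components span a forest in the linking graph, and we show that both conditions are sharp. In particular, there are alternating links for which all $2^N$ maps given by $N$ crossing changes are linearly independent. We extend the second statement to every algebraic link: its homology is a product of confluent determinantal ideals, one for each infinitely near singular point.
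\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the maps in link Floer homology that arise when crossing changes turn an oriented link $L=L_1\cup\dots\cup L_n\subset S^3$ into the split union $\Split(L)$ of its components. We use the full version $\cHFL(L)$ over $\F=\Z/2\Z$. It is a module over the ring
$$R=\F[U_1,\dots,U_n,V_1,\dots,V_n]/(U_iV_i-U_jV_j),$$
which is the homology of the unlink $O_n$. We write $\UU=U_iV_i$, and we let $M(L)$ be the quotient of $\cHFL(L)$ by its $\UU$-torsion.

Alishahi, Gorsky and Liu \cite{AGL} associate two basic maps to the change of a positive crossing between distinct components $L_i$ and $L_j$. We denote them by $\psi_{i\to j}$ and $\psi_{j\to i}$. A sequence of such changes from $L$ to $\Split(L)$ will be called a {\bf positive splitting}. One exists, for example, if all crossings between different components are positive in some diagram. Its steps correspond to the edges of the {\bf linking graph} $G_L$, which has $\ell_{ij}=\mathrm{lk}(L_i,L_j)$ edges between the vertices $i$ and $j$. An orientation $\eps$ of $G_L$ selects one map at each step, and their composition is the {\bf splitting map}
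$$F_\eps:\cHFL(L)\to\cHFL(\Split(L)).$$
We call the splitting {\bf rigid} if any two maps $F_\eps$ of the same Alexander degree are equal.

Theorems 1.5 and 1.6 of \cite{AGL} treat $T(n,n)$ and, more generally, L-space links with only positive crossings between different components. They prove rigidity and put the splitting maps in bijection with the integer points of the zonotope
$$P_L=\sum_{i<j}[\ell_{ij}\ee_i,\ell_{ij}\ee_j].$$
Our first theorem does not assume that $L$ is an L-space link. It also shows that these integer points account for all module homomorphisms.

\begin{theorem}\label{thm:points}
Let $L$ be any link with a positive splitting.
\begin{itemize}
\item[(a)] The maps $\cHFL(L)\to M(\Split(L))$ induced by the $F_\eps$ are in bijection with the integer points of $P_L$. They form a minimal generating set of the $R$-module
$$\Hom_R\big(\cHFL(L),M(\Split(L))\big).$$
\item[(b)] If all $L_i$ are L-space knots, then the splitting is rigid, and the map attached to an integer point does not depend on the splitting.
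\item[(c)] If the knotted components of $L$ span a forest in $G_L$, then the splitting is rigid.
\end{itemize}
\end{theorem}

Two parallel edges count as a cycle. Part (c) applies, for instance, to all links with at most one knotted component. It is natural to ask whether every positive splitting is rigid. This is false, and there need not be any linear relation among the $F_\eps$.

\begin{theorem}\label{thm:independent}
Let $G$ be a connected planar multigraph with $N\ge1$ edges and no loops. There is an alternating link $L_G$ with unknotted components, linking graph $G$, and only positive crossings between different components. It has a positive splitting whose $2^N$ maps are linearly independent over $\F$ on each of the following:
\begin{itemize}
\item[(a)] $\hHFL(L_G)$;
\item[(b)] $\cHFL(L)$, where $L$ is obtained by tying a figure-eight knot into each component of $L_G$;
\item[(c)] $\cHFL(L\sqcup K)$, where $L$ is obtained by tying a right-handed trefoil into each component of $L_G$, and $K$ is any knot that is not an L-space knot.
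\end{itemize}
\end{theorem}

For example, $T(3,3)$ and $T(4,4)$ have $7$ and $38$ splitting maps. Part (b) gives links with the same linking numbers that have $8$ and $64$. Both hypotheses in Theorem \ref{thm:points} are therefore sharp, in the following sense.

\begin{corollary}\label{cor:sharp}
a) A knot $K$ is an L-space knot if and only if all positive splittings are rigid for all links in which one component is $K$ and the others are L-space knots.

b) Let $G$ be a multigraph without loops and $B$ a set of its vertices. Then $B$ spans a forest if and only if all positive splittings are rigid for all links with linking graph $G$ whose components outside $B$ are unknotted.
\end{corollary}

We now turn to the sum $\Omega=\sum_\eps F_\eps$. This is the map $\Omega^0$ of \cite{AGL}. After completion it agrees, up to a unit, with the composition of the maps in the skein exact triangles \cite[Corollary 1.3]{AGL}. By \cite[Theorem 1.7]{AGL}, it identifies $\cHFL(T(n,n))$ with a determinantal ideal $\J\subset R$. We compute its image for every algebraic link.

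For $s\in\Z$ put $X_i^{[s]}=V_i^s$ if $s\ge0$ and $X_i^{[s]}=U_i^{-s}$ if $s\le 0$. Given a nonzero $m\in\Z_{\ge0}^n$, let $\J_m\subset R$ be the ideal of maximal minors of the matrix
\begin{equation}\label{eq:matrix}
\left(\binom{s}{a}X_i^{[s]}\right),\qquad \text{with rows }(i,a),\ 0\le a<m_i,\quad\text{and columns }s\in\Z.
\end{equation}
Thus $\J_{(1,\dots,1)}=\J$. We also write $\J_{ij}=(U_i+U_j,V_i+V_j)$. When the $L_i$ are L-space knots, the gradings identify $\cHFL(\Split(L))$ with a monomial ideal of $R$; see Section \ref{sec:background}.

\begin{theorem}\label{thm:algebraic}
Let $L$ be the link of a reduced plane curve singularity $C=C_1\cup\dots\cup C_n$. Let $\cP$ be the set of infinitely near points at which the strict transform of $C$ is singular, and let $m(p)\in\Z^n_{\ge0}$ list the multiplicities of the branches at $p$.

a) For every positive splitting, $\Omega$ is injective and
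$$\Omega(\cHFL(L))=\prod_{p\in\cP}\J_{m(p)}.$$

b) This ideal equals $\bigcap_{i<j}\J_{ij}^{\ell_{ij}}$ if and only if all branches are smooth.
\end{theorem}

\begin{corollary}\label{cor:torus}
Let $a,b\ge1$ be coprime, and let $r_1,\dots,r_q$ be the sides of the squares into which Euclid's algorithm cuts an $a\times b$ rectangle. Then $\Omega$ is an isomorphism
$$\cHFL(T(na,nb))\simeq\J_{(r_1,\dots,r_1)}\cdots\J_{(r_q,\dots,r_q)}.$$
In particular, $\cHFL(T(n,kn))\simeq\J^k=\bigcap_{i<j}\J_{ij}^k$.
\end{corollary}

The intersection in Theorem \ref{thm:algebraic}(b) has a meaning for other links as well.

\begin{theorem}\label{thm:hull}
For every link with all $\ell_{ij}\ge0$, the double dual of the $R$-module $\cHFL(L)$ is isomorphic to $\bigcap_{i<j}\J_{ij}^{\ell_{ij}}$. Given a positive splitting, the canonical map to the double dual is the map $\cHFL(L)\to M(\Split(L))\subset R$ induced by $\Omega$.
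\end{theorem}

\begin{remark}
Gorsky and N\'emethi \cite{GN1,GN2} expressed the homology of an algebraic link through the Hilbert function of the curve, and we start from their theorem. Borodzik, Liu and Zemke \cite{BLZ1} described the module through lattice homology and gave presentations for torus links. The abstract isomorphism $\cHFL(T(n,kn))\simeq\J^k$ can also be deduced from the cable algebra of \cite{AGL2}. Over $\C$, the equality $\J=\bigcap\J_{ij}$ goes back to Ran's work on Hilbert schemes of nodal curves \cite{Ran}.

Theorem \ref{thm:algebraic}(b) is a Floer-theoretic counterpart of Haiman's theorem on powers of the diagonal ideal \cite{Haiman}, and of the computation of the $y$-ified homology of $T(n,kn)$ by Gorsky and Hogancamp \cite{GH}. Intersections with unequal exponents occur in the work of Kivinen \cite{Kivinen} and Turner \cite{Turner} on affine Springer fibers.
\end{remark}

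\begin{remark}
Rigidity is a statement about homology. By Theorem \ref{thm:independent}(a), splitting maps of equal degree need not be chain homotopic, even if all components are unknotted. We do not decide rigidity for each individual link, and we prove Theorem \ref{thm:independent} only for planar graphs.
\end{remark}

\section{Background}\label{sec:background}

\subsection{Lattices}
For a vector $k$ and a subset $I\subset\{1,\dots,n\}$ we write $k_I=\sum_{i\in I}k_i$, $|k|=\sum_ik_i$ and $V^k=\prod_iV_i^{k_i}$. We put $x^+=\max(x,0)$. For a link $L$ define
$$\lambda=\frac12\sum_{i<j}\ell_{ij}(\ee_i+\ee_j),\qquad \ell(I)=\sum_{\substack{i,j\in I\\ i<j}}\ell_{ij},\qquad c(I)=\frac12\sum_{i\in I,\ j\notin I}\ell_{ij}.$$
Note that $\lambda_I=\ell(I)+c(I)$.

\subsection{Variables and gradings}
Our gradings are those of \cite[Section 2]{AGL}. The complex $\cCFL(L)$ is finitely generated and free over $S=\F[U_1,\dots,U_n,V_1,\dots,V_n]$. Its homology is $\cHFL(L)$, and setting all variables to zero gives a complex with homology $\hHFL(L)$. The Maslov grading $\grw$ and the Alexander grading $A\in\lambda+\Z^n$ take the values $(-2,-\ee_i)$ on $U_i$ and $(0,\ee_i)$ on $V_i$.

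In Alexander degree $k$, the module $M(L)$ is a copy of $\F[\UU]$ generated in Maslov degree $-2h_L(k)$. The link is an L-space link exactly when $\cHFL(L)=M(L)$. For a knot one has $h(k)\ge0$, $h(-k)=h(k)+k$, and $h(k)=0$ for $k\gg0$.

Let $R_\infty=R[\UU^{-1}]=\F[\UU^{\pm1},V_1^{\pm1},\dots,V_n^{\pm1}]$, where $U_i=\UU/V_i$. We adjoin square roots of the $V_i$ when needed. Sending the nonzero class of degree $(-2a,k)$ to $\UU^aV^k$ gives an identification
\begin{equation}\label{eq:M}
M(L)=\mathrm{span}\{\UU^aV^k:a\ge h_L(k)\}\subset V^\lambda R_\infty.
\end{equation}
It is $R$-linear, because $U_i$ and $V_i$ act injectively on $M(L)$. Moreover, $M(L)[\UU^{-1}]=V^\lambda R_\infty$.

For a Laurent polynomial $f$, let $\nu_I(f)$ be the minimum of $a+k_I$ over its monomials $\UU^aV^k$. Then $\nu_I(fg)=\nu_I(f)+\nu_I(g)$. For $k\in\Z^n$ we have
\begin{equation}\label{eq:R}
\UU^aV^k\in R\iff a\ge\sum_i(-k_i)^+\iff\nu_I(\UU^aV^k)\ge0\text{ for all }I.
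\end{equation}

\subsection{Crossing changes}
Let $L_+$ and $L_-$ differ at one crossing between distinct components $L_i$ and $L_j$. For $i<j$, our $\psi_{i\to j}$ and $\psi_{j\to i}$ are the maps $\psi_0$ and $\psi_{-1}$ of \cite{AGL}.

\begin{theorem}[{\cite[Theorem 1.1, Propositions 3.1 and 3.5]{AGL}}]\label{thm:AGL}
The map $\psi_{i\to j}:\cHFL(L_+)\to\cHFL(L_-)$ has degree $(0,\frac12(\ee_i-\ee_j))$. There are maps $\phi_0,\phi_1$ in the opposite direction, of degrees $(0,\frac12(\ee_i+\ee_j))$ and $(-2,-\frac12(\ee_i+\ee_j))$. All these maps are $R$-linear, and for either order of $i,j$
\begin{gather}
U_i\psi_{i\to j}=U_j\psi_{j\to i},\qquad V_j\psi_{i\to j}=V_i\psi_{j\to i},\label{eq:slide}\\
\phi_0\psi_{i\to j}=V_i,\quad\psi_{i\to j}\phi_0=V_i,\quad \phi_1\psi_{i\to j}=U_j,\quad\psi_{i\to j}\phi_1=U_j.\label{eq:compose}
\end{gather}
\end{theorem}

By \eqref{eq:compose} these maps are injective modulo torsion. As in \cite{AGL}, their degrees then determine them modulo torsion. In the model \eqref{eq:M} they are multiplications by monomials:
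\begin{equation}\label{eq:monomials}
\psi_{i\to j}=(V_i/V_j)^{1/2},\qquad\phi_0=(V_iV_j)^{1/2},\qquad\phi_1=\UU(V_iV_j)^{-1/2}.
\end{equation}

\subsection{Cobordism maps}
A crossing change map is the cobordism map of a $2$-handle attached along a $(-1)$-framed unknot in a small ball, so it makes sense in any $3$-manifold. Attaching this handle blows up the cobordism. By Zemke's composition law \cite[Theorem B]{Z1}, the map commutes up to homotopy with the maps of handles and bands attached away from the ball. We use this in the next two propositions.

\begin{proposition}\label{prop:sum}
Let $U,V$ be the variables of the components along which $L$ and $L'$ are summed. There is a homotopy equivalence
$$\cCFL(L)\otimes_{\F[U,V]}\cCFL(L')\simeq\cCFL(L\#L')$$
that commutes up to homotopy with crossing change maps in either summand.
\end{proposition}

\begin{proof}
Take the cobordism map of a $1$-handle and a band joining $(S^3,L)$ to $(S^3,L')$. It commutes with crossing change maps. When all $U_i$ are identified and all $V_i$ are identified, it is a homotopy equivalence by \cite[Proposition 5.1]{Z3}. That argument is local and applies to links; compare \cite[Section 2.4]{BLZ2}. Hence the map is a quasi-isomorphism when all variables are set to zero. A homogeneous map of finitely generated free graded complexes with this property is a homotopy equivalence.
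\end{proof}

The complex $\cCFL(O_2)$ is the cone of $U_1V_1+U_2V_2$, and $L\sqcup L'=L\#O_2\#L'$. So for a component $i$ of $L$ and a component $j$ of $L'$,
\begin{equation}\label{eq:union}
\cCFL(L\sqcup L')\simeq\Cone\big(U_iV_i+U_jV_j\ \text{on}\ \cCFL(L)\otimes_\F\cCFL(L')\big),
\end{equation}
compatibly with crossing changes. This cone is quasi-isomorphic to the tensor product over $\F[\UU]$. The K\"unneth theorem over $\F[\UU]$ gives $M(L\sqcup L')=M(L)M(L')$. It also gives
\begin{equation}\label{eq:kunneth}
\cHFL(L\sqcup L')=\cHFL(L)\otimes_{\F[\UU]}\cHFL(L')\quad\text{if $L'$ is an L-space link.}
\end{equation}

We also need the Ozsv\'ath--Szab\'o skein sequence in the following form.

\begin{proposition}\label{prop:skein}
Suppose a ball meets $L$ in two parallel, oppositely oriented strands of the same component. Let $L'$ be obtained by inserting a full twist with two negative crossings, and let $L^0$ be obtained by oriented band surgery between the strands. There is an exact sequence
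$$\hHFL(L')\xrightarrow{\ \alpha\ }\hHFL(L^0)\xrightarrow{\ \beta\ }\hHFL(L).$$
The map $\alpha$ commutes with crossing change maps outside the ball, and $\beta$ preserves $\grw$ and $|A|$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an unknot encircling the two strands, so that $(S^3_{-1}(\gamma),L)=(S^3,L')$. The surgery triangle \cite[Proposition 4.1]{AGL} is proved at the chain level, so it persists when all variables are set to zero. It gives an exact sequence of $2$-handle maps
$$\hHFL(L')\xrightarrow{f}\hHFL(S^3_0(\gamma),L)\xrightarrow{g}\hHFL(L).$$
The pair $(S^3_0(\gamma),L)$ is obtained from $(S^3,L^0)$ by a $1$-handle and a band across it. The corresponding cobordism map $\kappa$ is a homotopy equivalence \cite[Section 2.4]{BLZ2}. Put $\alpha=\kappa^{-1}f$ and $\beta=g\kappa$. Both $f$ and $\kappa$ commute with crossing change maps.

In the cobordism for $\beta$ the two handles cancel. The surface consists of annuli and one pair of pants, and the decoration cuts each of them into two disks. By \cite[Theorem 1.4]{Z2}, $\beta$ preserves $|A|$ and has Maslov degree $-\frac12$ in the symmetric normalization used there. For an $n$-component link that grading is $\grw+\frac{n-1}2$. Since $L^0$ has one more component than $L$, the map $\beta$ preserves $\grw$.
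\end{proof}

\section{Link splitting maps}

\subsection{Valuations and linking numbers}
The next lemma uses crossing change inequalities of the kind studied in \cite{BG} and \cite[Section 5]{AGL}.

\begin{lemma}\label{lem:min}
For every link $L$ and every $I$, the minimum of $\nu_I$ on $M(L)$ is $c(I)$.
\end{lemma}

\begin{proof}
Denote the infimum by $\mu_I(L)$. For a knot, both $h(k)$ and $h(k)+k=h(-k)$ have minimum $0$. Since $M(\Split(L))=\prod_iM(L_i)$, the lemma holds for $\Split(L)$. It remains to show that $\mu_I$ and $c(I)$ change in the same way under a crossing change between $L_i$ and $L_j$. We use \eqref{eq:monomials}.

Suppose exactly one of $i,j$ lies in $I$. Then one of the maps $\psi$ has $\nu_I=-\frac12$, and $\nu_I(\phi_0)=\frac12$. Hence
$$\mu_I(L_-)\le\mu_I(L_+)-\tfrac12\quad\text{and}\quad\mu_I(L_+)\le\mu_I(L_-)+\tfrac12,$$
so $\mu_I(L_+)=\mu_I(L_-)+\frac12$. In the remaining cases $\nu_I$ vanishes on both maps $\psi$ and on one of $\phi_0,\phi_1$, so $\mu_I(L_+)=\mu_I(L_-)$.
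\end{proof}

In particular, $M(\Split(L))\subset R$ by \eqref{eq:R}. From now on assume that all $\ell_{ij}\ge0$, and define the $R$-modules
$$D^{\pm}=\{f\in V^\lambda R_\infty:\nu_I(f)\ge\pm c(I)\text{ for all }I\}.$$
Both are spanned by monomials, and $M(L)\subset D^+$.

A homomorphism $\cHFL(L)\to R$ factors through $M(L)$. After inverting $\UU$, it is multiplication by an element of $V^{-\lambda}R_\infty=V^\lambda R_\infty$. So Lemma \ref{lem:min} and \eqref{eq:R} give
\begin{equation}\label{eq:dual}
\Hom_R(\cHFL(L),R)=D^-.
\end{equation}

\subsection{Integer points in zonotopes}
For an orientation $\eps$ of $G_L$ put $p(\eps)=\frac12\sum_{i\to j}(\ee_i-\ee_j)$, summing over all edges. Then $p(\eps)+\lambda$ is the vector of outdegrees. We have $p(\eps)_I\ge-c(I)$, with equality exactly when all edges between $I$ and its complement point into $I$. The following is a special case of Edmonds' min-max theorem for submodular functions \cite{Edmonds}. We include the standard proof by path reversal.

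\begin{lemma}\label{lem:orient}
The monomials $V^{p(\eps)}$ generate $D^-$. The vectors $p(\eps)+\lambda$ are exactly the integer points of $P_L$.
\end{lemma}

\begin{proof}
These monomials lie in $D^-$. Given $\UU^aV^k\in D^-$, choose $p=p(\eps)$ minimizing $\sum_i(p_i-k_i)^+$. Let $I$ be the set of vertices reachable by a directed path, possibly of length zero, from a vertex with $p_i>k_i$.

Reversing a path from $i$ to $j$ replaces $p$ by $p-\ee_i+\ee_j$. Since $p-k\in\Z^n$, minimality forces $p_j\ge k_j$ for all $j\in I$. Outside $I$ we have $p_j\le k_j$, and no edge leaves $I$. Therefore
$$\sum_i(p_i-k_i)^+=p_I-k_I=-c(I)-k_I\le a.$$
By \eqref{eq:R}, $\UU^aV^{k-p}\in R$, which proves the first claim.

Each outdegree vector lies in $P_L$. Conversely, let $k+\lambda$ be an integer point of $P_L$. Then $|k|=0$ and $k_I\ge-c(I)$ for all $I$. Taking $a=0$ above gives an orientation with $p_i\le k_i$ for all $i$. As $|p|=0$, we get $p=k$.
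\end{proof}

\begin{lemma}\label{lem:cycle}
Suppose $\eps'$ is obtained from $\eps$ by reversing a directed cycle through the vertex $i$. Then $U_i$ and $V_i$ annihilate $F_\eps+F_{\eps'}$.
\end{lemma}

\begin{proof}
Write the cycle as $i=i_0\to i_1\to\dots\to i_r=i$, and let $\eps_s$ be $\eps$ with the first $s$ edges of the cycle reversed. All factors of a splitting map are $R$-linear, so \eqref{eq:slide} gives $U_{i_s}F_{\eps_s}=U_{i_{s+1}}F_{\eps_{s+1}}$. Thus $U_iF_\eps=U_iF_{\eps'}$. For $V_i$, reverse the edges starting from the last one and use the second equation in \eqref{eq:slide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:points}]
(a) By \eqref{eq:monomials}, $F_\eps$ is multiplication by $V^{p(\eps)}$ modulo torsion. Lemma \ref{lem:orient} gives the bijection. The module $\Hom_R(\cHFL(L),M(\Split(L)))$ contains all $V^{p(\eps)}$, and it is contained in $D^-$ by \eqref{eq:dual}. So it equals $D^-$ and is generated by these monomials. Since all $|p(\eps)|=0$, no ratio of two distinct ones lies in $R$. Hence the generating set is minimal.

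(b) By \eqref{eq:kunneth}, $\cHFL(\Split(L))=M(\Split(L))$. So $F_\eps$ is the projection to $M(L)$ followed by multiplication by $V^{p(\eps)}$.

(c) Suppose $p(\eps)=p(\eps')$. The edges on which the orientations differ, directed by $\eps$, have equal indegree and outdegree at each vertex. They therefore form an edge-disjoint union of directed cycles, and it suffices to treat one cycle. By hypothesis it contains a vertex $i$ with $L_i$ unknotted. By \eqref{eq:kunneth},
$$\cHFL(\Split(L))=H\otimes_{\F[\UU]}\F[U_i,V_i],$$
where $H$ is the homology of the split union of the other components. Put $u=U_i+V_i$. The ring $\F[U_i,V_i]$ is free of rank two over $\F[\UU,u]$, so this tensor product is $H[u]^{\oplus2}$ as an $\F[u]$-module. Thus $u$ acts injectively, and Lemma \ref{lem:cycle} gives $F_\eps=F_{\eps'}$.
\end{proof}

\subsection{The map $\Omega$}
By \eqref{eq:monomials}, $\Omega$ is multiplication modulo torsion by
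$$\omega=V^{-\lambda}\prod_{i<j}(V_i+V_j)^{\ell_{ij}}.$$

\begin{lemma}\label{lem:intersection}
For any integers $\ell_{ij}\ge0$ we have
$$\omega D^+=R\cap\prod_{i<j}(V_i+V_j)^{\ell_{ij}}R_\infty=\bigcap_{i<j}\J_{ij}^{\ell_{ij}}.$$
\end{lemma}

\begin{proof}
Since $\nu_I(\omega)=\ell(I)-\lambda_I=-c(I)$, the first equality follows from \eqref{eq:R}. The elements $V_i+V_j$ are pairwise non-associate primes in the factorial ring $R_\infty$. It therefore suffices to treat the case where $\ell_{ij}=r$ for one pair and all other linking numbers vanish. For $0\le b\le r$ put $g_b=\UU^b(V_iV_j)^{r/2-b}$. Then
$$\omega g_b=(U_i+U_j)^b(V_i+V_j)^{r-b},$$
so $g_b\in D^+$, and we must show that the $g_b$ generate $D^+$.

Let $\UU^aV^k\in D^+$. Put $s=\frac r2-k_i$, $t=\frac r2-k_j$ and $a'=a-\sum_{l\ne i,j}(-k_l)^+$. The inequalities defining $D^+$ say that $a'\ge\max(0,s,t,s+t-r)$. By \eqref{eq:R}, the monomial lies in $Rg_b$ if
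$$a'\ge b+(s-b)^++(t-b)^+.$$
Let $b$ be the point of $[0,r]$ closest to $\min(s,t)$. The right side is then $\max(0,s,t)$ if $\min(s,t)\le r$, and $s+t-r$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
The dual of $\cHFL(L)$ is $D^-$ by \eqref{eq:dual}. The minimum of $\nu_I$ on $D^-$ is $-c(I)$, attained at some $V^{p(\eps)}$. So the dual of $D^-$ is $D^+$, and the canonical map is $\cHFL(L)\to M(L)\subset D^+$. Now multiply by $\omega$ and apply Lemma \ref{lem:intersection}.
\end{proof}

\section{Algebraic links}

Let $C$ and $L$ be as in Theorem \ref{thm:algebraic}. The link $L$ is the closure of a positive braid, so it has a positive splitting.

\subsection{The Hilbert function}
For $f\in\cO=\C\{x,y\}$, let $\ord_if$ be its order on the normalization of $C_i$. For $v\in\Z^n$ put
$$\fa(v)=\{f\in\cO:\ord_if\ge v_i\text{ for all }i\},\qquad\fh(v)=\dim_\C\cO/\fa(v).$$
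Let $\delta=(\delta_1,\dots,\delta_n)$ list the delta invariants of the branches. Noether's formulas read
\begin{equation}\label{eq:noether}
\delta_i=\sum_{p\in\cP}\binom{m_i(p)}2,\qquad\ell_{ij}=\sum_{p\in\cP}m_i(p)m_j(p).
\end{equation}

\begin{theorem}[\cite{GN1,GN2}; see \cite{BG} for this normalization]\label{thm:GN}
An algebraic link is an L-space link, and $h_L(\delta+\lambda-v)=\fh(v)$.
\end{theorem}

Let $\pi$ be a composition of point blowups over the origin, and let $E_p$ be the total transform of the exceptional curve of the point $p$. We recall the Hoskin--Deligne formula \cite[Section 14.5]{HS}. If an integrally closed ideal $\fa\subset\cO$ of finite colength pulls back to the ideal of the divisor $\sum_pk_pE_p$, then all $k_p\ge0$ and
$$\dim\cO/\fa=\sum_p\binom{k_p+1}2.$$
This formula was applied to Hilbert functions of plane curves in \cite{CDG}. For one branch, the next lemma is a result of Bodn\'ar and N\'emethi \cite{BN}.

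\begin{lemma}\label{lem:HD}
For all $v\in\Z^n$,
$$\fh(v)=\min_{k\in\Z_{\ge0}^{\cP}}\left[\sum_{p\in\cP}\binom{k_p+1}2+\sum_i\Big(v_i-\sum_{p\in\cP}k_pm_i(p)\Big)^+\right].$$
\end{lemma}

\begin{proof}
The strict transform of $C_i$ has intersection number $m_i(p)$ with $E_p$.

Fix $k$ and blow up the points of $\cP$ in order. At each $p$, divide the pullback of $f$ by a local equation of $\sum k_qE_q$, summed over the earlier points $q$, and require the quotient to vanish to order $k_p$. This imposes at most $\binom{k_p+1}2$ new linear conditions on $f$. Any $f$ satisfying all of them has $\ord_if\ge\sum_pk_pm_i(p)$. Raising a lower bound on $\ord_if$ by one costs at most one more condition. So $\fh(v)$ is at most the bracket.

Conversely, $\fa(v)$ is defined by valuations, so it is integrally closed. Choose $\pi$ that principalizes it and blows up all points of $\cP$. Let $\sum_pk_pE_p$ be the resulting divisor. Restricting to the normalization of $C_i$ gives
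$$\sum_pk_pm_i(p)=\min_{f\in\fa(v)}\ord_if\ge v_i.$$
For $p\notin\cP$ we have $|m(p)|\le1$. Hence
$$\sum_i\Big(v_i-\sum_{p\in\cP}k_pm_i(p)\Big)^+\le\sum_{p\notin\cP}k_p\le\sum_{p\notin\cP}\binom{k_p+1}2.$$
By the Hoskin--Deligne formula, the bracket for this $k$ is at most $\fh(v)$.
\end{proof}

Define the fractional ideal
$$\mathcal E_m=\sum_{k\ge0}R\cdot\UU^{\binom{k+1}2}V^{-km}\subset R_\infty.$$
The terms with $k<|m|$ suffice, since $\UU^kV^{-m}\in R$ for $k\ge|m|$.

\begin{corollary}\label{cor:product}
We have $\cHFL(L)=M(L)=V^{\delta+\lambda}\prod_{p\in\cP}\mathcal E_{m(p)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:R}, the monomial $\UU^aV^{\delta+\lambda-v}$ lies in the right side exactly when $a$ is at least the bracket of Lemma \ref{lem:HD} for some $k$. This means $a\ge\fh(v)$. Now apply Theorem \ref{thm:GN}.
\end{proof}

\subsection{Smooth branches}

\begin{lemma}\label{lem:smooth}
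If all branches are smooth, then $M(L)=D^+$.
\end{lemma}

\begin{proof}
Here $\delta=0$. By Theorem \ref{thm:GN} and the identity $\lambda_I=\ell(I)+c(I)$, we must show
$$\fh(v)=\max_I\,(v_I-\ell(I)).$$
Neither side changes if each $v_i$ is replaced by $v_i^+$, so assume all $v_i\ge0$.

Choose coordinates in which $C_i$ is a graph $y=y_i(x)$. Then $y_i-y_j$ has order $\ell_{ij}$. The number $\fh(v)$ is the dimension of the image of
$$\cO\to\bigoplus_i\C\{x\}/(x^{v_i}),\qquad f\mapsto\big(f(x,y_i(x))\big)_i.$$
By Weierstrass division by $\prod_i(y-y_i)$, the cokernel is presented over $\C\{x\}$ by the matrix
$$\begin{pmatrix}1&y_1&\cdots&y_1^{n-1}&x^{v_1}&&\\ \vdots&\vdots&&\vdots&&\ddots&\\ 1&y_n&\cdots&y_n^{n-1}&&&x^{v_n}\end{pmatrix}.$$
Its dimension $|v|-\fh(v)$ is the least order of a maximal minor.

Consider a minor that uses exactly the diagonal columns outside $I$. It is $\pm x^{|v|-v_I}$ times a generalized Vandermonde determinant in the $y_i$ with $i\in I$. That determinant is divisible by the ordinary Vandermonde determinant, which has order $\ell(I)$ and which itself occurs. So $|v|-\fh(v)=\min_I(|v|-v_I+\ell(I))$.
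\end{proof}

\subsection{Confluent determinants}
Put
$$\Delta_m=\prod_iV_i^{\binom{m_i}2}\prod_{i<j}(V_i+V_j)^{m_im_j}.$$

\begin{lemma}\label{lem:det}
We have $\J_m=\Delta_m\mathcal E_m$. This ideal is generated by the $|m|$ minors of \eqref{eq:matrix} on consecutive columns that include $s=0$.
\end{lemma}

\begin{proof}
Let $d=|m|$.

{\bf Step 1:} The ring $Q=R_\infty[t]/\prod_i(t-V_i)^{m_i}$ is free over $R_\infty$ with basis $1,t,\dots,t^{d-1}$. Multiplication by $t$ has determinant $V^m$, so $t$ is invertible in $Q$. Define a linear map $Q\to R_\infty^d$ by sending $q(t)$ to the coefficients of $z^a$ in $q(V_i(1+z))$, for $0\le a<m_i$. It takes $t^s$ to the vector with entries $\binom saV_i^s$. By the confluent Vandermonde formula, its determinant is $\Delta_m$.

Since $X_i^{[s]}=\UU^{(-s)^+}V_i^s$, the minor of \eqref{eq:matrix} on the columns $s_1,\dots,s_d$ equals $\Delta_m\rho_m(s)$, where
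$$\rho_m(s)=\UU^{\sum_b(-s_b)^+}\det\nolimits_Q(t^{s_1},\dots,t^{s_d})$$
and the determinant is taken in the above basis.

{\bf Step 2:} For the columns $-k,\dots,d-1-k$ with $0\le k<d$, this determinant is that of multiplication by $t^{-k}$. So $\rho_m(s)=\UU^{\binom{k+1}2}V^{-km}$. These elements generate $\mathcal E_m$. It remains to show that $\rho_m(s)\in\mathcal E_m$ for all $s$.

{\bf Step 3:} Suppose $n=d$ and $m=(1,\dots,1)$. This case is \cite[Lemma 6.8]{AGL}, and it also follows from the preceding results. Indeed, take $C$ to be $d$ lines through the origin. The minor $\Delta_m\rho_m(s)$ lies in $R\cap\Delta_mR_\infty$. By Lemmas \ref{lem:intersection} and \ref{lem:smooth} and Corollary \ref{cor:product}, this intersection is $\omega D^+=\omega M(L)=\Delta_m\mathcal E_m$.

{\bf Step 4:} In general, label $d$ pairs of variables by the pairs $(i,a)$, and substitute $U_{(i,a)}\mapsto U_i$ and $V_{(i,a)}\mapsto V_i$. This is a homomorphism of the rings $R$ and of their localizations $R_\infty$. It sends $\rho_{(1,\dots,1)}(s)$ to $\rho_m(s)$, and it sends the generators of $\mathcal E_{(1,\dots,1)}$ to those of $\mathcal E_m$. The claim now follows from Step 3.
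\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
a) By Theorem \ref{thm:GN} and \eqref{eq:kunneth}, both $\cHFL(L)$ and $\cHFL(\Split(L))$ are torsion free. So $\Omega$ is multiplication by $\omega$, which is injective. By \eqref{eq:noether} we have $\omega V^{\delta+\lambda}=\prod_p\Delta_{m(p)}$. Corollary \ref{cor:product} and Lemma \ref{lem:det} give
$$\omega M(L)=\prod_{p\in\cP}\Delta_{m(p)}\mathcal E_{m(p)}=\prod_{p\in\cP}\J_{m(p)}.$$

b) For smooth branches, apply Lemmas \ref{lem:smooth} and \ref{lem:intersection}. Suppose instead that $C_i$ is singular. Then $\delta_i>0$, so $h_{L_i}(0)>0$ by Theorem \ref{thm:GN}. Hence the image of $\Omega$ lies in $M(\Split(L))\subset(U_i,V_i)$. But the intersection contains $\prod_{a<b}(V_a+V_b)^{\ell_{ab}}$, which is not in $(U_i,V_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Take the branches $y^a=c_ix^b$ with distinct $c_i\ne0$. If $a<b$, each has multiplicity $a$, and a blowup replaces $(a,b)$ by $(a,b-a)$. The case $b<a$ is symmetric. At $(a,b)=(1,1)$ the branches are smooth, and one more blowup separates them.
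\end{proof}

\begin{example}
For $T(4,6)$ we get $\J_{(2,2)}\J_{12}^2$. For the union of a cusp and a transverse line, $\cP$ is one point with $m=(2,1)$. The homology of its link is the ideal
$$\J_{(2,1)}=\big(V_1(V_1+V_2)^2,\ (U_1+U_2)(V_1+V_2),\ U_1(U_1+U_2)^2\big).$$
\end{example}

\section{Example: twisted chainmail links}

\subsection{Construction}
Let $G$ be a connected plane multigraph without loops, with $n$ vertices and $N\ge1$ edges. For each vertex $i$ take a thin disk $D_i$ with one arm along each incident edge. Arrange that the two arms along an edge overlap in a small bigon at its midpoint. Orient all $\partial D_i$ counterclockwise and make both crossings of each bigon positive. The result is a chainmail link, as in \cite{Agol}.

For each edge $e$, choose one of its two arms and insert $t_e\ge0$ full twists with negative crossings. Call the resulting link $L(G,t)$, and put $L_G=L(G,(1,\dots,1))$. Its components are unknots and its linking graph is $G$. After one crossing of each bigon is changed, the arms can be retracted. This gives a positive splitting with target $O_n$.

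\begin{lemma}\label{lem:thin}
The link $L(G,t)$ is alternating, and $\grw-|A|=1-n$ on $\hHFL(L(G,t))$.
\end{lemma}

\begin{proof}
The $A$-smoothing is the oriented smoothing at a positive crossing and the unoriented one at a negative crossing. In a twisted arm it restores the untwisted arm. At the bigons it produces the boundary of $\bigcup_iD_i$ together with the boundaries of the bigons.

The circles of the all-$A$ state thus bound the $2-n+N$ faces of $G$ and the $N$ bigons. These are the regions of one checkerboard color, so the diagram is alternating. It has $s_A=2-n+2N$ such circles and $n_+=2N$ positive crossings.

For a connected alternating diagram the signature is $\sigma=s_A-n_+-1$, with the convention $\sigma(T(2,2))=-1$; see \cite[Proposition 3.3]{Lee}. Here this gives $\sigma=1-n$. By \cite[Theorem 1.3]{OS}, in our normalization, $\hHFL$ of such a link is supported where $\grw-|A|=\frac12(\sigma-n+1)$.
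\end{proof}

By \eqref{eq:union}, $\cCFL(O_n)$ is equivalent to the Koszul complex over $S$ with exterior generators $\xi_2,\dots,\xi_n$ of degree $(-1,0)$ and $\partial\xi_i=U_1V_1+U_iV_i$. Put $\xi=\xi_2\cdots\xi_n$. The maps
$$\widehat F_\eps:\hHFL(L_G)\to\hHFL(O_n)$$
preserve $\grw$ and $|A|$. By Lemma \ref{lem:thin}, they take values in the line $\F\xi$.

\subsection{Linear independence}

\begin{proof}[Proof of Theorem \ref{thm:independent}(a)]
We induct on the first Betti number of $G$.

{\bf Step 1:} The positive Hopf link has generators $a,b,c,d$ with $\partial c=U_1a+V_2b$ and $\partial d=U_2a+V_1b$. As computed in \cite[Section 4.2]{AGL}, $\psi_{1\to2}$ sends $a\mapsto V_1$ and $b\mapsto U_2$, hence $c\mapsto\xi$. Likewise $\psi_{2\to1}$ sends $d\mapsto\xi$. The two maps on $\hHFL$ are nonzero and have different degrees, so they are independent.

If $G$ is a tree, then $L_G$ is an iterated connected sum of $N$ positive Hopf links. By Proposition \ref{prop:sum}, the $\widehat F_\eps$ are the $2^N$ tensor products of these pairs of maps. They are therefore independent.

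{\bf Step 2:} Suppose an edge $e$ lies on a cycle, and its twisted arm belongs to $D_i$. Let $G'$ be obtained by detaching $e$ from $i$ and attaching it to a new vertex. Then $G'$ is connected and planar. It has the same edges as $G$, one more vertex, and smaller first Betti number.

Let $L=L(G,t)$, where $t_e=0$ and all other entries of $t$ are $1$. Apply Proposition \ref{prop:skein} to the arm of $D_i$ along $e$. Then $L'=L_G$. Also $L^0=L_{G'}$, because a twist next to a vertex of valence one can be removed by an isotopy away from the bigons. We obtain the exact sequence
$$\hHFL(L_G)\xrightarrow{\ \alpha\ }\hHFL(L_{G'})\xrightarrow{\ \beta\ }\hHFL(L).$$
By Lemma \ref{lem:thin}, $\grw-|A|$ equals $-n$ on the middle term and $1-n$ on the last. So $\beta=0$ and $\alpha$ is surjective.

{\bf Step 3:} Let $\alpha':\hHFL(O_n)\to\hHFL(O_{n+1})$ be the corresponding map after the crossing changes. Then
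$$\widehat F^{G'}_\eps\circ\alpha=\alpha'\circ\widehat F^{G}_\eps.$$
Since $\alpha$ is surjective, any linear relation among the $\widehat F^G_\eps$ also holds among the $\widehat F^{G'}_\eps$. By induction it is trivial.
\end{proof}

\subsection{Knotted components}
Given a module $X_i$ over $\F[U_i,V_i]$ for each $i$, put
$$H(L;X_1,\dots,X_n)=H_*\big(\cCFL(L)\otimes_S(X_1\otimes_\F\dots\otimes_\F X_n)\big).$$
For example, $H(L;\F,\dots,\F)=\hHFL(L)$. The splitting maps act on these groups. They commute with the maps induced by homomorphisms of the $X_i$, and with the connecting maps of short exact sequences.

\begin{proof}[Proof of Theorem \ref{thm:independent}(b)]
The complex of the figure-eight knot is the direct sum of $\F[U,V]$ and the Koszul complex on $(U,V)$, which is a free resolution of $\F$. By Proposition \ref{prop:sum}, $\hHFL(L_G)$ is a direct summand of $\cHFL(L)$, and $\hHFL(O_n)$ is a direct summand of $\cHFL(\Split(L))$. The map $F_\eps$ restricts to $\widehat F_\eps$ on these summands. Now use (a).
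\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:independent}(c)]
{\bf Step 1:} The complex of the right-handed trefoil is a free resolution of the ideal $\fm=(U,V)$. The module $\cHFL(K)$ has torsion. So $\cCFL(K)$, as a complex over $\F[\UU]$, has a direct summand that resolves $\F[\UU]/(\UU^a)$ for some $a\ge1$. On this summand, the cone \eqref{eq:union} is quasi-isomorphic to the quotient of $\cCFL(L)$ by $(U_1V_1)^a$. By Proposition \ref{prop:sum}, it suffices to prove independence for the maps
$$F_\eps:H(L_G;\fm/\UU^a\fm,\fm,\dots,\fm)\to H(O_n;\fm/\UU^a\fm,\fm,\dots,\fm).$$

{\bf Step 2:} Define $\theta$ to be the composition
$$H(-;\F,\F,\dots,\F)\to H(-;\F,\fm,\dots,\fm)\to H(-;\fm/\UU^a\fm,\fm,\dots,\fm).$$
The first arrow composes the connecting maps of $0\to\fm\to\F[U,V]\to\F\to0$ in positions $2,\dots,n$. The second is induced by the injection $\F\to\fm/\UU^a\fm$ that sends $1$ to $\UU^a$. Then $F_\eps\theta=\theta\widehat F_\eps$.

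{\bf Step 3:} We claim that $\theta(\xi)\ne0$. By the Koszul description of $\cCFL(O_n)$, the group $H(O_n;X_1,\dots,X_n)$ is the homology of the derived tensor product of the $X_i$ over $\F[\UU]$. It vanishes in exterior degrees greater than the number of non-free $\F[\UU]$-modules among $X_2,\dots,X_n$.

Both $\fm$ and $\F[U,V]$ are free over $\F[\UU]$. Suppose that $q\ge1$ of the modules $X_2,\dots,X_n$ equal $\F$ and the rest equal $\fm$. Replacing one of these copies of $\F$ by $\F[U,V]$ makes the homology vanish in exterior degree $q$. So the connecting map is injective in degree $q$, and it lands in degree $q-1$. Since $\xi$ has exterior degree $n-1$, it survives all $n-1$ connecting maps. The last arrow is injective because $\fm$ is flat over $\F[\UU]$. This proves the claim.

The maps $\widehat F_\eps$ take values in $\F\xi$ and are independent by (a). Hence the maps $F_\eps\theta=\theta\widehat F_\eps$ are independent, and so are the $F_\eps$.
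\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
a) If $K$ is an L-space knot, apply Theorem \ref{thm:points}(b). Otherwise apply Theorem \ref{thm:independent}(c) to two vertices joined by two edges. The two cyclic orientations give different maps of Alexander degree zero.

b) If $B$ spans a forest, apply Theorem \ref{thm:points}(c). Otherwise let $Z\subset B$ be the vertex set of a shortest cycle in the subgraph spanned by $B$. The subgraph spanned by $Z$ is a cycle or a bundle of parallel edges, so it is connected and planar. Theorem \ref{thm:independent}(b) gives a link $L^Z$ with this linking graph and two splitting maps of equal degree whose sum $E$ is nonzero.

Let $L'$ be the split union of $L^Z$ with one unknot for each vertex outside $Z$. Every remaining edge of $G$ joins some vertex $i$ to a vertex $j\notin Z$. For each such edge in turn, create a negative crossing between these components by an isotopy, and change it to a positive one. Let $L$ be the final link, and let $\Phi:\cHFL(L')\to\cHFL(L)$ be the composition of the maps $\phi_0$.

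The link $L$ has linking graph $G$, and its components outside $B$ are unknotted. Undoing these changes in reverse order and then splitting $L^Z$ is a positive splitting of $L$. Extend the two orientations by directing each new edge from $j$ to $i$, and call the results $\eps$ and $\eps'$. They have equal degrees. By \eqref{eq:compose} and \eqref{eq:kunneth},
$$(F_\eps+F_{\eps'})\,\Phi(x\otimes1)=E(x)\otimes V^k,\qquad x\in\cHFL(L^Z),$$
where $V^k$ is a monomial in the $V_j$ with $j\notin Z$. This monomial belongs to an $\F[\UU]$-basis of the homology of the unlink formed by these components. Hence $F_\eps\ne F_{\eps'}$.
\end{proof}

\end{document}
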